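\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{mainthm}{Theorem}
\newtheorem{mainconj}[mainthm]{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Sen operators and the Fontaine--Mazur conjecture]{Sen operators, complex conjugation, and the Fontaine--Mazur conjecture in irregular weight}
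\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Fontaine--Mazur--Langlands conjecture, in every dimension, for $p$-adic Galois representations of an imaginary quadratic field that have at most two distinct Hodge--Tate weights and are close to the trivial representation. The weights may be arbitrarily far apart and may have any multiplicities. Neither self-duality nor ordinarity is assumed. The proof rests on a statement valid over all number fields: near the trivial representation, the algebra spanned by the Galois image is generated by the Sen operators, one for each embedding of the field. If $p$ is odd and prime to the discriminant and the class number, the exact radius for this statement is $|\zeta_p-1|$. Over imaginary quadratic fields we also determine all Hodge--Tate types of irreducible representations within this radius.
\end{abstract}
\maketitle
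\tableofcontents

\section{Introduction}

The Galois representations that come from automorphic forms are expected to be characterized by local conditions.

\begin{mainconj}[Fontaine--Mazur, Langlands; see \cite{FM}]\label{FMconj}
Let $F$ be a number field. Let $\rho:G_F\to\GL_n(\ov\Q_p)$ be irreducible, unramified at almost all places, and de Rham above $p$. Then $\rho$ is attached to an algebraic cuspidal automorphic representation of $\GL_n(\mathbb A_F)$.
\end{mainconj}

For $F=\Q$, $n=2$ and $p\geq5$, the odd representations with distinct Hodge--Tate weights were treated by Skinner--Wiles, Kisin, Pan and others \cite{SW,Kis,Pan}. See \cite{Tho,OAI} for recent work covering $p=2$. Much less is known in \emph{irregular weight}, that is, when weights are repeated. Automorphy lifting in that setting goes through coherent cohomology, as in \cite{BT,BCGP}, and so it needs self-duality and multiplicities at most two. The discriminant bounds of Fontaine and Abrashkin (see \cite{Fon}) allow any dimension and any multiplicities, but they need the weights to lie in a very short interval.

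We settle Conjecture \ref{FMconj} for a class of representations on which no bound is imposed for the dimension, the multiplicities or the size of the weights. We do not prove the conjecture in general: the price we pay is a congruence condition. Put
\[t_p=|\zeta_p-1|=p^{-1/(p-1)}.\]
Call $\rho$ \emph{$t$-small} if, in some basis, $|\rho(g)-1|<t$ for all $g$. Call it \emph{small} if it is $t_p$-small. For example, let $\rho$ take values in $\GL_n(\cO_E)$, where $E/\Q_p$ has ramification index $e$. It is small if $\ov\rho$ is trivial and $e<p-1$. It is also small if the semisimplification of $\ov\rho$ is trivial and $ne<p-1$. To see the latter, make $\ov\rho$ triangular and rescale the basis by successive powers of an $n$-th root of a uniformizer.

\begin{mainthm}\label{FMthm}
Let $K$ be an imaginary quadratic field, and let $p$ be an odd prime dividing neither its class number nor its discriminant.
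\begin{enumerate}
\item Let $\rho:G_K\to\GL_n(\ov\Q_p)$ be irreducible, small, unramified outside $p$, and de Rham with all Hodge--Tate weights in a set $\{a,b\}$. Then Conjecture \ref{FMconj} holds for $\rho$. More precisely, either $\rho$ comes from an algebraic Hecke character, or $n=2$ and $\rho\cong r_f|_{G_K}\otimes\psi$. Here $f$ is an elliptic cuspidal eigenform of weight $|a-b|+1\geq2$, and $\psi$ comes from an algebraic Hecke character.
\item Let $\rho:G_\Q\to\GL_n(\ov\Q_p)$ be irreducible and de Rham with at most two distinct Hodge--Tate weights. If $\rho|_{G_K}$ is small and unramified outside $p$, then $n\leq2$ and Conjecture \ref{FMconj} holds for $\rho$.
\end{enumerate}
For an arbitrary imaginary quadratic field $K$, any $p\geq5$ and any finite set $S$ of places, the same statements hold for $t$-small representations unramified outside $S$, where $t>0$ depends only on $K$, $p$ and $S$.
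\end{mainthm}

Oddness is a conclusion here and not a hypothesis. Infinitely many forms $f$ without complex multiplication occur (Remark \ref{examples}).

Already for $n=2$ the theorem reaches a case that lifting theorems usually exclude, since $\ov\rho$ is scalar. Residually reducible representations over imaginary quadratic fields have been studied by Berger--Klosin \cite{BK} through Eisenstein congruences. For totally real fields see \cite{DT}. Calegari and Mazur \cite{CM} predict that nearly ordinary families of parallel weight over $K$ are CM or come from $\Q$. Theorem \ref{descent} proves such a descent for individual small representations, with no ordinarity.

\subsection{Sen operators as generators}
Let $F$ be a number field. Extend each embedding $\sigma:F\to\ov\Q_p$ to $\ov\Q$ in any way. A representation $\rho$ of $G_F$ then has a Sen operator $\Theta_\sigma(\rho)\in M_n(C)$ for each $\sigma$, where $C=\mathbb C_p$. It is customary to retain only the conjugacy class of each operator, which records the Hodge--Tate--Sen weights. We use their \emph{relative position}.

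\begin{mainthm}\label{generation}
Let $S$ be a finite set of places of $F$ containing those above $p$ and $\infty$. Let $\rho$ be a representation of $G_F$, of any dimension $n$, unramified outside $S$. Let $C[\rho]\subset M_n(C)$ be the span of its image.
\begin{enumerate}
\item There is $t>0$, depending only on $F$, $p$, $S$ and the chosen embeddings, such that $C[\rho]$ is generated as a $C$-algebra by the $[F:\Q]$ operators $\Theta_\sigma(\rho)$ whenever $\rho$ is $t$-small.
\item Suppose that $p$ is odd and divides neither the class number nor the discriminant of $F$. If $\rho$ is small, then $C[\rho]$ is generated by the $\Theta_\sigma(\rho)$ together with one topological generator of $\rho(I_v)$ for each finite place $v\in S$ not above $p$.
\end{enumerate}
\end{mainthm}

The radius $t_p$ in (2) cannot be enlarged (Example \ref{sanity}). Sen \cite{Sen73} proved that the Lie algebra of the image of inertia is the smallest $\Q_p$-subspace whose $C$-span contains the Sen operator. That description in effect uses all Galois conjugates of the operator. In Theorem \ref{generation} the number of operators does not depend on $n$.

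For an imaginary quadratic field there are two operators, and complex conjugation exchanges them. If $\rho$ has two weights, both satisfy quadratic equations. Two such matrices cannot act irreducibly in dimension greater than two, and in dimension two the pair has a symmetry which descends $\rho$ to $\Q$. This reduces Theorem \ref{FMthm} to a theorem of Pan. The next result shows that linear algebra is the only obstruction at the Hodge--Tate level.

\begin{mainthm}\label{types}
Let $K$ be imaginary quadratic, and let $p$ be odd and prime to its class number and discriminant. Let $H_1,H_2$ be multisets of $n\geq2$ integers, with largest multiplicities $m_1,m_2$. The following are equivalent.
\begin{enumerate}
\item There is an irreducible small representation of $G_K$, unramified outside $p$, which is Hodge--Tate with weights $H_1,H_2$ at the two embeddings.
\item We have $m_1+m_2\leq n$, and if $n\geq3$ then $H_1$ or $H_2$ has at least three distinct elements.
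\end{enumerate}
\end{mainthm}

\subsection{A universal series and its radius}
Choose generators $g_1,\dots,g_m$ of the relevant pro-$p$ Galois group. We write $\Theta_\sigma(\rho)$ as a noncommutative power series in the matrices $\rho(g_j)-1$, with coefficients independent of $\rho$. Class field theory shows that the linear terms can be inverted, and a contraction argument inverts the series.

Sen operators with values in a Banach algebra are due to Sen \cite{Sen93}; a universal one over a Cayley--Hamilton algebra is used by Jiang--Pan \cite{JP}. Reading deformations off from generators of a pro-$p$ group goes back to Boston \cite{Bos}.

Most of the work goes into the radius. We run the Tate--Sen method \cite{Tat,Sen80,BC} along a $\Z_p$-extension each of whose layers is obtained by extracting a $p$-th root of a uniformizer. Kummer towers play a related role in prismatic Sen theory \cite{GMW}. A first-order change of basis then makes the method converge on the \emph{closed} disc of radius $t_p$. On that disc all norms over the base field are integral powers of $t_p$, so a strict inequality gains a full factor of $t_p$. This is exactly the factor that is needed.

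\subsection{Summary}
In \S\ref{local} we construct the universal series and bound its coefficients. Theorem \ref{generation} is proved in \S\ref{global}, Theorem \ref{FMthm} in \S\ref{quadratic}, and Theorem \ref{types} in \S\ref{existence}. Appendix \ref{appendix} contains the Tate--Sen argument with the constants that we require.

\subsection{Problems and questions}
\begin{enumerate}
\item Theorem \ref{types} produces two-dimensional Hodge--Tate representations whose weight gaps at the two embeddings differ. By Conjecture \ref{FMconj}, none of them should be de Rham. We cannot prove this.
\item Is an irreducible representation with pro-$p$ image, crystalline above $p$ and unramified elsewhere, still generated by its Sen operators when it is not small?
\end{enumerate}

\subsection{Notation}\label{notation}
We normalize $|p|=1/p$ and give matrices the supremum norm. Representations are continuous and take values in $\GL_n(E)$ for a finite extension $E\subset C$ of $\Q_p$. Irreducible means absolutely irreducible. Algebras are unital. The cyclotomic character $\chi$ has weight $1$, and the Artin map of a $p$-adic field is normalized so that $\chi\circ\Art$ is the norm on units.

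Let $k\subset C$ be finite over $\Q_p$, and let $\rho:G_k\to\GL_n(E)$. Let $G_k$ act on $E\otimes_{\Q_p}C$ through $C$. By \cite{Sen80} there are $U\in\GL_n(E\otimes C)$ and $N\in M_n(E\otimes\ov\Q_p)$ such that
\begin{equation}\label{defsen}
U^{-1}\rho(g)\,g(U)=\exp(N\log\chi(g))
\end{equation}
on an open subgroup of $G_k$. The matrix $UNU^{-1}$ does not depend on the choices. We write $\Theta(\rho)\in M_n(C)$ for its image under the multiplication map $E\otimes C\to C$.

For a continuous homomorphism $\xi:G_k\to\Q_p$ there are $b\in C$ and a unique $\theta(\xi)\in k$ with
\begin{equation}\label{additive}
\xi(g)=\theta(\xi)\log\chi(g)+g(b)-b
\end{equation}
by \cite[\S3.3]{Tat}. Thus $\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$ has Sen operator $\left(\begin{smallmatrix}0&\theta(\xi)\\0&0\end{smallmatrix}\right)$. We extend $\theta$ linearly to $\Hom(G_k,C)=\Hom(G_k,\Q_p)\otimes C$. It is computed by class field theory \cite[Chapter III, Appendix]{Ser}:
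\begin{equation}\label{cft}
\text{if}\quad\xi(\Art u)=\sum_{\tau:k\to C}a_\tau\log\tau(u)\quad\text{for all }u\in\cO_k^\times,\quad\text{then}\quad\theta(\xi)=a_{\mathrm{id}}.
\end{equation}

For a number field $F$ and an embedding $\sigma:\ov\Q\to C$, let $k_\sigma$ be the closure of $\sigma(F)$. Pulling back along $G_{k_\sigma}\to G_F$, $g\mapsto\sigma^{-1}g\sigma$, defines $\Theta_\sigma$ and $\theta_\sigma$. A representation of $G_F$ is Hodge--Tate above $p$ exactly when every $\Theta_\sigma$ is semisimple with integer eigenvalues. These eigenvalues are its weights at $\sigma$.

\section{The Sen operator as a power series}\label{local}

For $0<t<1$, let $\cT=\cT(t)$ be the Banach algebra of series $\sum_wc_wX^w$ in noncommuting variables $X_1,\dots,X_m$, with $c_w\in\Q_p$ and $|c_w|t^{|w|}\to0$. Here $w$ runs over words and $|w|$ is the length. The norm is $\max_w|c_w|t^{|w|}$. If $A$ is a Banach $\Q_p$-algebra with an orthogonal basis and $M\subset C$ is a closed subfield, put $A_M=A\widehat\otimes_{\Q_p}M$. We norm it so that the same basis is orthogonal over $M$.

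Let $\cF$ be the free pro-$p$ group on $g_1,\dots,g_m$, and let $\xi_j:\cF\to\Z_p$ be the homomorphisms with $\xi_j(g_i)=\delta_{ij}$. The Magnus map $g_j\mapsto1+X_j$ is a continuous homomorphism $\mu:\cF\to\cT^\times$. The series $\mu(g)$ has coefficients in $\Z_p$ and begins with $1+\sum_j\xi_j(g)X_j$. This section is devoted to the following estimate.

\begin{thm}\label{series}
Let $p$ be odd, let $k/\Q_p$ be finite and unramified, and put $L=k(\zeta_p)$ and $\cT=\cT(t_p)$. For every continuous homomorphism $s:G_k\to\cF$ there is $\Phi=\sum_wc_wX^w\in\cT_C$ with the following properties.
\begin{enumerate}
\item If $\rho$ is a representation of $\cF$ and $x_j=\rho(g_j)-1$ satisfies $|x_j|\leq t_p$ for all $j$, then $\Theta(\rho\circ s)=\Phi(x_1,\dots,x_m)$.
\item The constant term of $\Phi$ is zero, and its linear part is $\sum_j\theta(\xi_j\circ s)X_j$.
\item $|pc_w|\leq t_p^{1-|w|}$ for all $w$.
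\item $\Phi$ is conjugate under $\cT_C^\times$ to an element of $\cT_L$.
\end{enumerate}
\end{thm}

\subsection{Descent along a $\Z_p$-extension}\label{TS}
In this subsection $p$ is any prime and $L$ is any finite extension of $\Q_p$. Let $\eta:G_L\to\Z_p$ be a surjection cutting out a totally ramified extension $L_\infty$, and choose $\gamma$ with $\eta(\gamma)=1$. By \cite[\S3.1]{Tat}, the normalized trace extends to a continuous projection $R:\widehat L_\infty\to L$, and $\gamma-1$ has a continuous inverse on $\ker R$. Put $Q=(\gamma-1)^{-1}(1-R)$. Fix constants $c_1\geq1$ and $c_2\geq t_p^{-1}$ with $\|R\|\leq c_1$ and $\|Q\|\leq c_2$.

\begin{prop}\label{tatesen}
Let $A$ be a Banach $\Q_p$-algebra with an orthogonal basis. Let $z:G_L\to A_C^\times$ be a continuous cocycle with $\sup_g\|z(g)-1\|<(c_1c_2)^{-1}$. Then there are $U\in A_C$ and $B\in A_L$ such that
\[\|U-1\|<1,\qquad\|B-1\|<c_2^{-1},\qquad U^{-1}z(g)\,g(U)=B^{\eta(g)}\quad(g\in G_L).\]
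\end{prop}

The proof is in Appendix \ref{appendix}. Such a pair $(U,B)$ computes Sen operators even when $L_\infty$ is not cyclotomic.

\begin{lem}\label{specialize}
Let $\rho_A:G_L\to A^\times$ be a continuous homomorphism. Suppose that $U^{-1}\rho_A(g)g(U)=B^{\eta(g)}$, where $U\in A_C^\times$, $B\in A_L$ and $\|B-1\|<t_p$. Put
\[\Phi=\theta(\eta)\,U(\log B)U^{-1}.\]
For every continuous algebra homomorphism $\varphi:A\to M_n(E)$, the image of $\Phi$ in $M_n(C)$ is $\Theta(\varphi\circ\rho_A)$.
\end{lem}

\begin{proof}
Write $\eta$ as in \eqref{additive}. After subtracting an algebraic number from $b$ and passing to an open subgroup, we may assume that $|b|\leq1$. Put $U'=U\exp(-b\log B)$. Then
\[U'^{-1}\rho_A(g)\,g(U')=\exp\bigl(\theta(\eta)\log\chi(g)\log B\bigr).\]
Applying $\varphi$ gives \eqref{defsen}. Finally, $U'(\log B)U'^{-1}=U(\log B)U^{-1}$.
\end{proof}

\subsection{A tower with good constants}
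From here to the end of the section, $p$ is odd, $k$ is unramified, and $L=k(\zeta_p)$.

\begin{lem}\label{tower}
The character $\eta$ can be chosen so that $c_1=1$, $c_2=t_p^{-1}$ and $|\theta(\eta)|=t_p^{-p}$.
\end{lem}

\begin{proof}
First let $k=\Q_p$. Then $L=\Q_p(\pi)$ with $\pi^{p-1}=-p$. Put $U^i=1+\pi^i\cO_L$. We have $L^\times=\pi^\Z\times\mu_{p(p-1)}\times U^2$ and $\log U^i=\pi^i\cO_L$ for $i\geq2$. Taking $\log p=0$, define
\[\eta(\Art u)=\frac1{p-1}\Tr_{L/\Q_p}(\pi^{-p}\log u).\]
By \eqref{cft}, $\theta(\eta)=\pi^{-p}/(p-1)$. Since $\Tr(\pi^j\cO_L)=p^{\lceil j/(p-1)\rceil}\Z_p$, we find
\[\eta(\Art U^i)=p^{\lceil(i-p)/(p-1)\rceil}\Z_p\qquad(i\geq2).\]
So $\eta$ defines a totally ramified $\Z_p$-extension, with upper ramification breaks $p+j(p-1)$ for $j\geq0$. Let $L_n$ be its layer of degree $p^n$. The lower breaks of $L_n/L$ are then $p,p^2,\dots,p^n$. In particular $L_n/L_{n-1}$ has break $p^n$, and its different has valuation $(p-1)(p^n+1)$ in $L_n$.

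By Kummer theory, $L_n$ is generated over $L_{n-1}$ by a $p$-th root of a unit or of a uniformizer. In the first case the different would divide $p$, which has valuation only $(p-1)p^n$. Hence $L_n=L_{n-1}(\pi_n)$, where $\pi_n^p$ is a uniformizer of $L_{n-1}$. This description and the value of $\theta(\eta)$ survive unramified base change, so we now allow any unramified $k$.

The elements $1,\pi_n,\dots,\pi_n^{p-1}$ form an orthogonal basis of $L_n$ over $L_{n-1}$. The normalized trace is the projection onto the first coordinate. So all normalized traces $R_n:L_\infty\to L_n$ have norm one. The automorphism $\gamma^{p^{n-1}}$ multiplies each of the other basis vectors by a primitive $p$-th root of unity. For $y\in L_\infty$ it follows that
\[|R_ny-R_{n-1}y|=t_p^{-1}\,|(\gamma^{p^{n-1}}-1)R_ny|\leq t_p^{-1}|(\gamma-1)y|.\]
Summing over $n$ gives $|y-Ry|\leq t_p^{-1}|(\gamma-1)y|$. Hence $\|Q\|\leq t_p^{-1}$.
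\end{proof}

\begin{lem}\label{firstorder}
For every continuous homomorphism $\xi:G_k\to\Z_p$ there is $b\in C$ with
\[|b|<t_p^{-1},\qquad\sup_{g\in G_k}|\xi(g)+g(b)-b|<1.\]
\end{lem}

\begin{proof}
If $\xi\equiv0\pmod p$, take $b=0$. Otherwise $\xi\bmod p$ cuts out a cyclic extension $k'/k$ of degree $p$. Let $\tau$ be the generator of its Galois group with $\xi(\tau)\equiv1$. It suffices to find $b\in k'$ with $|b|<t_p^{-1}$ and $|\tau b-b+1|<1$.

If $k'/k$ is unramified, lift an Artin--Schreier generator of the residue field. Suppose that it is ramified. Since $1+p^2\cO_k$ consists of $p$-th powers, the conductor is $2$ and the break is $1$. A uniformizer $\varpi$ of $k'$ therefore satisfies $\tau\varpi/\varpi\equiv1+u\varpi\pmod{\varpi^2}$ for some $u\in\cO_k^\times$. Take $b=(u\varpi)^{-1}$. Then $\tau b\equiv b-1\pmod\varpi$, and $|b|=p^{1/p}<t_p^{-1}$.
\end{proof}

\subsection{Completion of the proof}

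\begin{proof}[Proof of Theorem \ref{series}]
Put $\rho_\cT=\mu\circ s$, and abbreviate $\xi_j\circ s$ to $\xi_j$. Then
\[\rho_\cT(g)=1+\sum_j\xi_j(g)X_j+y(g),\qquad\|y(g)\|\leq t_p^2.\]
Choose $b_j$ for $\xi_j$ by Lemma \ref{firstorder}, and put $U_0=1+\sum_jb_jX_j$. We have $\|U_0-1\|<1$ and
\[\rho_\cT(g)g(U_0)-U_0=\sum_j\bigl(\xi_j(g)+g(b_j)-b_j\bigr)X_j+y(g)+(\rho_\cT(g)-1)(g(U_0)-1).\]
For each of the three terms on the right, the supremum of the norm over $g$ is strictly less than $t_p$. So the cocycle $U_0^{-1}\rho_\cT(g)g(U_0)$, restricted to $G_L$, satisfies the hypothesis of Proposition \ref{tatesen} for the tower of Lemma \ref{tower}. We obtain $U\in\cT_C$ and $B\in\cT_L$ with
\[\|U-1\|<1,\qquad\|B-1\|<t_p,\qquad U^{-1}\rho_\cT(g)g(U)=B^{\eta(g)}.\]
Define $\Phi$ as in Lemma \ref{specialize}. This gives (1) and (4). Property (2) follows by applying (1) to the trivial representation and to $\left(\begin{smallmatrix}1&p\xi_j\\0&1\end{smallmatrix}\right)$.

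Since $|L^\times|=t_p^\Z$, every nonzero element of $\cT_L$ has norm in $t_p^\Z$. The bound $\|B-1\|<t_p$ therefore improves to $\|B-1\|\leq t_p^2$, and so $\|\log B\|\leq t_p^2$. Using $|p|=t_p^{p-1}$, we get
\[\|p\Phi\|\leq t_p^{p-1}\cdot t_p^{-p}\cdot t_p^2=t_p.\]
This is (3).
\end{proof}

\section{Generation of the Galois image}\label{global}

We now prove Theorem \ref{generation}. Let $G$ be the Galois group of the maximal pro-$p$ extension of $F$ unramified outside $S$. It is finitely generated, and we fix a presentation $\cF\to G$ with the least possible number $m$ of generators. A small representation has pro-$p$ image, so those unramified outside $S$ factor through $G$. For such a $\rho$, the algebra $C[\rho]$ is generated by the matrices $x_j=\rho(g_j)-1$.

\subsection{Inverting the series}

\begin{lem}\label{invert}
For $1\leq j\leq m$, let $\Psi_j=X_j+\sum_{|w|\geq2}a_{j,w}X^w$, where $a_{j,w}\in C$ and $|a_{j,w}|\leq t^{1-|w|}$. Let $\epsilon<t$. Then $\Psi=(\Psi_j)$ is a bijection of the ball $\{x\in M_n(C)^m:|x|\leq\epsilon\}$ onto itself. For $x$ in this ball, the tuples $x$ and $\Psi(x)$ generate the same algebra.
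\end{lem}

\begin{proof}
On the ball, the map $x\mapsto x-\Psi(x)$ fixes $0$ and has Lipschitz constant at most $\epsilon/t<1$. For $y$ in the ball, $x\mapsto y+x-\Psi(x)$ is therefore a contraction of the ball. Its unique fixed point is the unique solution of $\Psi(x)=y$. If we start the iteration at $0$, all iterates have components in the algebra generated by $y$. That algebra is finite-dimensional, hence closed, so it contains the components of $x$. The opposite inclusion holds by the same closedness.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{generation}(2)]
Each $k_\sigma$ is unramified and $p$ is odd, so $\zeta_p\notin k_\sigma$. By Shafarevich's theorem \cite[Theorem 7.5.11]{NSW}, the maximal pro-$p$ quotient of $G_{k_\sigma}$ is free. Hence $G_{k_\sigma}\to G$ lifts to a homomorphism $s_\sigma:G_{k_\sigma}\to\cF$. Let $\Phi_\sigma$ be the series given by Theorem \ref{series}.

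For finite $v\in S$ not above $p$, the inertia group at $v$ in $G$ is procyclic. Let $\tau_v\in\cF$ lift a generator. Consider the series
\begin{equation}\label{list}
p\Phi_\sigma,\qquad\mu(\tau_v)-1.
\end{equation}
They have no constant term, and their coefficients at $w$ are bounded by $t_p^{1-|w|}$. In particular their linear parts lie in $\cO_C^m$. We claim that the reductions of these linear parts span $\ov\F_p^{\,m}$.

Suppose that a vector in $\ov\F_p^{\,m}$ is orthogonal to all of them. By minimality of the presentation, it equals $(\ov\xi(g_j))_j$ for a homomorphism $\ov\xi:G\to\ov\F_p$. Then $\ov\xi(\tau_v)=0$ for each $\tau_v$.

Now let $v\mid p$. The map $y\mapsto\ov\xi(\Art_v\exp(py))$ is additive on the residue field $\cO_{F_v}/p$. So it has a unique expression $\sum_\sigma\ov a_\sigma\ov{\sigma(y)}$, where $\sigma$ runs over the embeddings inducing $v$. Fix one such $\sigma$, and lift $\ov\xi$ to a homomorphism $\xi:\cF\to\cO_C$. With the notation of \eqref{cft} for $\xi\circ s_\sigma$, we have
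\[\xi\circ s_\sigma(\Art\exp(py))=\sum_\tau pa_\tau\,\tau(y)\qquad(y\in\cO_{k_\sigma}).\]
The discriminant of $k_\sigma$ is a unit, so every $pa_\tau$ is integral. Reducing the identity shows that $p\theta(\xi\circ s_\sigma)=pa_{\mathrm{id}}$ reduces to $\ov a_\sigma$. By Theorem \ref{series}(2) and the orthogonality assumption, $\ov a_\sigma=0$.

Thus $\ov\xi$ is unramified at all finite places. Since $p$ is odd and prime to the class number, $\ov\xi=0$. This proves the claim.

It follows that suitable $\cO_C$-linear combinations $\Psi_1,\dots,\Psi_m$ of the series \eqref{list} satisfy the hypothesis of Lemma \ref{invert} with $t=t_p$. For small $\rho$, the values of \eqref{list} at $x$ are $p\Theta_\sigma(\rho)$ and $\rho(\tau_v)-1$. These matrices lie in $C[\rho]$, and by the lemma they generate it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generation}(1)]
For each $\sigma$, choose a finite extension $L$ of $k_\sigma$ whose cyclotomic $\Z_p$-extension is totally ramified, and choose constants $c_1,c_2$ as in \S\ref{TS}. Let $t_0\in p^\Z$ be smaller than all the numbers $(c_1c_2)^{-1}$.

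Let $A$ be the quotient of $\cT(t_0)$ by the closed two-sided ideal generated by the series $\mu(r)-1$, for $r\in\ker(\cF\to G)$. The nonzero values of its norm lie in $p^\Z$, so $A$ has an orthonormal basis. The Magnus map induces $G\to A^\times$ with $\|g-1\|\leq t_0$. Proposition \ref{tatesen} and Lemma \ref{specialize} give an element of $A_C$ for each $\sigma$. Lift it to $\Phi_\sigma\in\cT(t_0)_C$.

For every representation of $G$ with $|x|\leq t_0$ we have $\Theta_\sigma(\rho)=\Phi_\sigma(x)$. Evaluating on trivial and unipotent representations as before, we see that $\Phi_\sigma$ has no constant term. We also see that its linear part takes the value $\theta_\sigma(\xi)$ on $(\xi(g_j))_j$, for every $\xi\in\Hom(G,C)$.

The linear parts of the $\Phi_\sigma$ and of the $\mu(r)-1$ span $C^m$. Indeed, a vector orthogonal to all of them defines a homomorphism $\xi:G\to C$ with $\theta_\sigma(\xi)=0$ for all $\sigma$. By \eqref{cft}, $\xi$ is unramified above $p$. It is unramified elsewhere because $C$ is torsion-free. So $\xi=0$, by finiteness of the class group.

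Hence there are $C$-linear combinations $\Psi_j=X_j+\sum_{|w|\geq2}a_{j,w}X^w$ of these series. Choose $M$ with $|a_{j,w}|\leq Mt_0^{-|w|}$ for all $j$ and $w$. Then Lemma \ref{invert} applies with $t=\min(t_0,t_0^2/M)$. The series $\mu(r)-1$ vanish at every representation of $G$, so the $\Theta_\sigma(\rho)$ generate $C[\rho]$.
\end{proof}

\begin{exam}[The case $F=\Q$, and sharpness]\label{sanity}
Let $F=\Q$ and $S=\{p,\infty\}$, with $p$ odd. Then $G\cong\Z_p$, with a generator $\gamma$ corresponding to $1+p$, and $\Theta=\log\rho(\gamma)/\log(1+p)$. The theorem says that $\rho(\gamma)$ can be recovered from its logarithm.

For any $F$, let $\psi$ be a character of order $p$ of the cyclotomic $\Z_p$-extension. Then $\rho=1\oplus\psi$ satisfies $|\rho(g)-1|\leq t_p$. All its Sen operators vanish, although $C[\rho]$ has dimension two. So the strict inequality in the definition of smallness is necessary.
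\end{exam}

\begin{cor}\label{inequality}
In the setting of Theorem \ref{generation}(2), let $\rho$ be small and irreducible, acting on a space $V$ of dimension $n\geq2$. Let $m_\sigma$ be the largest dimension of an eigenspace of $\Theta_\sigma(\rho)$. Then
\[\sum_\sigma(n-m_\sigma)+\sum_{v\nmid p\infty}\operatorname{codim}V^{I_v}\geq n.\]
\end{cor}

\begin{proof}
Otherwise the generators of $C[\rho]$ have a common eigenvector.
\end{proof}

\section{Imaginary quadratic fields}\label{quadratic}

Let $K$ be imaginary quadratic and let $c\in G_\Q$ be a complex conjugation. Fix $\sigma:\ov\Q\to C$, and use $\sigma$ and $\sigma c$ as the two embeddings. Write $\Theta_1,\Theta_2$ for the corresponding Sen operators. For $\rho^c(g)=\rho(cgc)$, the definitions give
\begin{equation}\label{swap}
\Theta_1(\rho^c)=\Theta_2(\rho),\qquad\Theta_2(\rho^c)=\Theta_1(\rho).
\end{equation}

\begin{ass}\label{setting}
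One of the following holds.
\begin{itemize}
\item[(A)] The prime $p$ is odd and prime to the class number and discriminant of $K$, the set $S$ consists of the places above $p$ and $\infty$, and $t=t_p$.
\item[(B)] We have $p\geq5$, the set $S$ is stable under $c$, and $t\leq t_p$ is as in Theorem \ref{generation}(1).
\end{itemize}
\end{ass}

Let $\mathcal S$ be the class of $t$-small representations of $G_K$ unramified outside $S$. It is stable under direct sums and under $\rho\mapsto\rho^c$. For $\rho\in\mathcal S$, the algebra $C[\rho]$ is generated by $\Theta_1$ and $\Theta_2$. Applying this to $\rho\oplus\rho'$ shows that, for $\rho,\rho'\in\mathcal S$ and a matrix $J$ over $C$,
\begin{equation}\label{hom}
J\rho=\rho'J\quad\Longleftrightarrow\quad J\Theta_i(\rho)=\Theta_i(\rho')J\quad(i=1,2).
\end{equation}

\subsection{Linear algebra of two operators}

\begin{lem}\label{twoquadratics}
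If $P_1,P_2\in M_n(C)$ act irreducibly and each satisfies a quadratic equation, then $n\leq2$.
\end{lem}

\begin{proof}
After subtracting scalars, we may assume that $P_1^2$ and $P_2^2$ are scalar. Then $P_1P_2+P_2P_1$ commutes with both matrices, so it is scalar too. The algebra they generate is therefore spanned by $1,P_1,P_2,P_1P_2$. By Burnside's theorem $n^2\leq4$.
\end{proof}

\begin{thm}\label{descent}
Under Assumption \ref{setting}, let $\rho\in\mathcal S$ be irreducible of dimension $n$.
\begin{enumerate}
\item If $\rho$ is Hodge--Tate with at most two distinct weights at each embedding, then $n\leq2$.
\item Suppose that $n=2$, and that the difference of the eigenvalues of $\Theta_1$ equals that of $\Theta_2$ up to sign. Then a character twist of $\rho$ with trivial determinant extends to an odd representation of $G_\Q$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Lemma \ref{twoquadratics}.

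For (2), define $\delta=(\det\rho)^{1/2}$ by the binomial series. Since $p$ is odd, $|\delta(g)-1|<t$. Thus $\rho_0=\rho\otimes\delta^{-1}$ lies in $\mathcal S$ and has trivial determinant. Its Sen operators $P_1,P_2$ have trace zero and the same eigenvalues, so $P_1^2=P_2^2$. Put $J=P_1+P_2$. Then
\[JP_1=P_2J,\qquad JP_2=P_1J.\]
Moreover $J\neq0$, because $P_1$ and $P_2$ generate $M_2(C)$. By \eqref{swap} and \eqref{hom}, $J$ is a nonzero homomorphism from $\rho_0$ to $\rho_0^c$ over $C$. By Schur's lemma it is invertible, and it is a scalar multiple of a matrix over $\ov\Q_p$. As its trace is zero, we can rescale it to a matrix $J_0\in\GL_2(\ov\Q_p)$ with eigenvalues $1$ and $-1$. Since $G_\Q=G_K\rtimes\langle c\rangle$, sending $c$ to $J_0$ extends $\rho_0$ to an odd representation.
\end{proof}

\subsection{Completion of the proof}
We use the following result.

\begin{thm}[{Pan \cite[Theorem 1.0.2]{Pan}}]\label{pan}
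Let $p$ be odd. Let $r:G_\Q\to\GL_2(\ov\Q_p)$ be irreducible, odd, unramified almost everywhere, and de Rham with distinct Hodge--Tate weights. Suppose that $\ov r^{\,\mathrm{ss}}=\ov\chi_1\oplus\ov\chi_2$. If $p=3$, suppose also that $\ov\chi_1/\ov\chi_2$ does not restrict to the mod $3$ cyclotomic character on $G_{\Q_3}$. Then $r$ comes from a cuspidal eigenform, up to twist.
\end{thm}

The residual hypotheses hold for every odd $r$ such that $r(G_K)$ is pro-$p$. Indeed, in that case $\ov r^{\,\mathrm{ss}}=1\oplus\varepsilon_K$, where $\varepsilon_K$ is the quadratic character of $K$. If $p=3$ we are in case (A), so $\varepsilon_K$ is unramified at $3$.

\begin{proof}[Proof of Theorem \ref{FMthm}]
Enlarging $S$ if necessary, we may work under Assumption \ref{setting}. Hodge--Tate characters are locally algebraic, so they are de Rham and come from algebraic Hecke characters \cite[Chapter III]{Ser}. This deals with $n=1$.

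(1) By Theorem \ref{descent}(1) we may assume that $n=2$. Since $\Theta_1$ and $\Theta_2$ generate $M_2(C)$, neither is scalar. So $a\neq b$, say $w=b-a>0$, and both operators have eigenvalues $a$ and $b$. Let $r_0$ be the odd extension of $\rho\otimes\delta^{-1}$ constructed above. Write $\langle\chi\rangle$ for the projection of $\chi$ to $1+p\Z_p$, and put
\[r=r_0\otimes\langle\chi\rangle^{w/2},\qquad\psi=\delta\cdot\langle\chi\rangle^{-w/2}|_{G_K}.\]
Then $\rho=r|_{G_K}\otimes\psi$. The character $\psi$ has weight $a$ at both embeddings, so it comes from an algebraic Hecke character. Hence $r$ is de Rham, with weights $0$ and $w$. It is irreducible and odd, and $r(G_K)$ is pro-$p$.

By Theorem \ref{pan}, $r$ is a twist of the representation $r_f$ of a cuspidal eigenform $f$, necessarily of weight $w+1$. The twisting character is Hodge--Tate, and we absorb it into $\psi$. Thus $\rho$ is attached to a twist of the quadratic base change of $f$. This base change is cuspidal because $\rho$ is irreducible.

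(2) By \eqref{swap}, $\Theta_2=\rho(c)\Theta_1\rho(c)$. So the span of $\rho(G_\Q)$ is generated by $\Theta_1$ and $\rho(c)$. Both satisfy quadratic equations, and Lemma \ref{twoquadratics} gives $n\leq2$. If $n=2$, neither is scalar. This means that $\rho$ has distinct weights and is odd. Theorem \ref{pan} now applies.
\end{proof}

\begin{rmk}\label{examples}
The class in Theorem \ref{FMthm} contains many representations. Let $p$ be odd and unramified in $K$, and let $D$ be the absolute discriminant. Raising a Hecke character to a suitable power gives an unramified character $\psi$ of type $(w,0)$, with $w>0$ even, whose $p$-adic character is small. Its theta series has level $D$ and nebentypus $\varepsilon_K$. Its Galois representation is irreducible and restricts to $\psi\oplus\psi^c$ on $G_K$.

A $p$-stabilization of positive slope gives a point of the eigencurve of tame level $D$ \cite{Buz}. Classical points of large weight and the same slope accumulate there, and their Galois representations converge to that of the theta series. They are therefore eventually small on $G_K$. Inertia at primes dividing $D$ acts through $1\oplus\varepsilon_K$, so their restrictions to $G_K$ are unramified outside $p$. They are eventually not CM, since a CM form of weight $k$ and finite slope has slope $0$ or at least $(k-1)/2$.
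\end{rmk}

\section{Representations with prescribed Hodge--Tate weights}\label{existence}

The last ingredient for Theorem \ref{types} is the case of two classes in a theorem of Gerhardt.

\begin{thm}[{\cite[Theorem 1.1]{Ger}}]\label{gerhardt}
Let $n\geq3$, and take two noncentral conjugacy classes of $\SL_n(C)$. Suppose that the dimensions of their largest eigenspaces add up to at most $n$, and that their minimal polynomials are not both quadratic. Then some pair of elements from these classes generates a Zariski dense subgroup.
\end{thm}

\begin{proof}[Proof of Theorem \ref{types}]
Corollary \ref{inequality} and Theorem \ref{descent}(1) show that (1) implies (2).

Assume (2), and let $D_i$ be a diagonal matrix with entries $H_i$. There is $u\in\GL_n(C)$ such that $D_1$ and $uD_2u^{-1}$ act irreducibly. For $n=2$ this is clear. For $n\geq3$, apply Theorem \ref{gerhardt} to semisimple classes with the same eigenspace dimensions as $D_1$ and $D_2$. The condition on $u$ is Zariski open, so we may take $u\in\GL_n(\Z_p)$.

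We use the notation of \S\ref{global}, with $S$ the set of places above $p$ and $\infty$. The claim in the proof of Theorem \ref{generation}(2) gives $m\leq2$. The global Euler characteristic formula \cite[Chapter VIII, \S7]{NSW} gives
\[m-\dim H^2(G_{K,S},\F_p)=2.\]
So $m=2$ and $H^2(G_{K,S},\F_p)=0$. Since $H^2(G,\F_p)$ injects into the latter group, $G$ is free on $g_1,g_2$. By the same claim, the linear parts of $p\Phi_1$ and $p\Phi_2$ form a matrix in $\GL_2(\cO_C)$. As $|p|<t_p$, Lemma \ref{invert} provides $x^0\in M_n(C)^2$ with $|x^0|\leq|p|$ and
\[\Phi_1(x^0)=D_1,\qquad\Phi_2(x^0)=uD_2u^{-1}.\]
It also shows that $x^0$ generates $M_n(C)$.

It remains to replace $x^0$ by a point over a finite extension of $\Q_p$. By Theorem \ref{series}(4), each $\Phi_i$ is conjugate to some $N_i\in\cT_L$, where $L=k_\sigma(\zeta_p)$. Let $\mathcal R$ be the affinoid $L$-algebra of the polydisc $|x|\leq|p|$ in $M_n^2$. Evaluating at the universal pair gives $N_i(x)\in M_n(\mathcal R)$. The conjugacy class of $D_i$ is a closed subvariety defined over $\Q$. So the conditions that $N_i(x)$ be conjugate to $D_i$, for $i=1,2$, define an ideal $I\subset\mathcal R$. This ideal vanishes at $x^0$.

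Choose $n^2$ words whose values at $x^0$ form a basis of $M_n(C)$, and let $\Delta\in\mathcal R$ be the determinant of their coordinates. Since $\Delta(x^0)\neq0$, the element $\Delta$ is not nilpotent in $\mathcal R/I$. Affinoid algebras are Jacobson, so some maximal ideal of $\mathcal R/I$ does not contain $\Delta$. This gives a point $x$ over a finite extension of $L$.

Since $G$ is free, $g_j\mapsto1+x_j$ defines a small representation of $G$. It is irreducible because $\Delta(x)\neq0$. Its Sen operators $\Phi_i(x)$ are conjugate to $N_i(x)$, hence to $D_i$. So it is Hodge--Tate with weights $H_1,H_2$.
\end{proof}

\appendix
\section{The Tate--Sen argument with constants}\label{appendix}

We prove Proposition \ref{tatesen}, following the method of \cite{Sen80,BC}. Put $\epsilon=\sup_g\|z(g)-1\|$, which we may assume is positive. Choose $\lambda>1$ such that $\delta=\lambda\epsilon<(c_1c_2)^{-1}$. Let $H=\ker\eta$.

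\subsection{Descent to $\widehat L_\infty$}
Suppose that $\|z(h)-1\|\leq s$ on $H$, where $0<s\leq\epsilon$. Choose an open normal subgroup $H'\subset H$ on which $\|z-1\|\leq s/(2\lambda)$, and a set $T$ of representatives for $H/H'$. By \cite[Proposition 9]{Tat} there is $\alpha\in C^{H'}$ with $\sum_{h\in T}h(\alpha)=1$ and $|\alpha|\leq\lambda$. Put
\[W=\sum_{h\in T}z(h)h(\alpha).\]
Then $\|W-1\|\leq\lambda s<1$. For $g\in H$ and $h\in T$, write $gh=h_1h'$ with $h_1\in T$ and $h'\in H'$. We have $z(gh)=z(h_1)h_1(z(h'))$ and $gh(\alpha)=h_1(\alpha)$. It follows that $\|z(g)g(W)-W\|\leq s/2$.

So changing the cocycle by $W$ halves its bound on $H$. Iterate, starting from $s=\epsilon$. The product of the elements $W$ converges to some $W_\infty$ with $\|W_\infty-1\|\leq\delta$. The resulting cocycle $z'$ is trivial on $H$ and satisfies $\|z'-1\|\leq\delta$ on $G_L$. Its values lie in $A_C^H=A_{\widehat L_\infty}$.

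\subsection{Descent to $L$}
Write $z'(\gamma)=1+a$, and let $R$ and $Q$ act on $A_{\widehat L_\infty}$ coefficientwise. For $u\in\ker R$ with $\|u\|\leq c_2\delta<1$, put
\[\beta(u)=R(a+a\gamma(u)),\qquad\Lambda(u)=Q\bigl(u\beta(u)-a-a\gamma(u)\bigr).\]
Then $\|\beta(u)\|\leq c_1\delta$. The map $\Lambda$ preserves this ball and has Lipschitz constant at most $c_1c_2\delta<1$. Let $u$ be its fixed point, and put $\beta=\beta(u)$. Since $R(u\beta)=R(u)\beta=0$, we get
\[(\gamma-1)u=\beta+u\beta-a-a\gamma(u).\]
Equivalently, $(1+a)\gamma(1+u)=(1+u)(1+\beta)$.

Take $U=W_\infty(1+u)$ and $B=1+\beta$. Then $\|U-1\|<1$ and $\|B-1\|\leq c_1\delta<c_2^{-1}$. The cocycle $U^{-1}z(g)g(U)$ is trivial on $H$ and takes the Galois-invariant value $B$ at $\gamma$. By continuity it equals $B^{\eta(g)}$. \qed

\end{document}
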